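\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\ii}{{\mathrm i}}

\begin{document}

\title[Zero-temperature limit of the ABC model]{A short proof of the zero-temperature limit of the ABC model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Misturini proved that, at very low temperature, the three pure domains formed by the ABC model on a ring perform a Brownian motion, possibly with a drift. We give a short proof, based on the study of a single excursion from the segregated configurations. It uses no information on the invariant measure, and it removes one of the two restrictions on the growth of the system. It also corrects a factor $2$ in the drift as originally stated.
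\end{abstract}

\maketitle

\section{Introduction}

In the \emph{ABC model} of Evans, Kafri, Koduvely and Mukamel \cite{ekkm}, each site of a ring carries a particle of type $A$, $B$ or $C$. Two neighbors in the order $AB$, $BC$ or $CA$ exchange places at rate $q$, and two neighbors in the reverse order do so at rate $1$. For $q<1$ the species tend to separate. Unless they are present in equal numbers, the dynamics is not reversible and no formula for its invariant measure is available.

Much of the literature concerns the \emph{weakly asymmetric} regime of \cite{cde}, in which $q\to1$ as the ring grows. The diffusion and the drift of the density profile in that regime are computed, within fluctuating hydrodynamics, in \cite{bd,bb}.

Our subject is the \emph{zero-temperature limit} $q=e^{-\beta}$, $\beta\uparrow\infty$. The main theorem of Misturini \cite{m} states that, if the numbers of particles grow slowly enough with $\beta$, the center of mass of the particles of type $A$ converges to a Brownian motion on the circle, possibly with a drift. Theorem~\ref{main} below is this result under a weaker hypothesis. Two details of the statement in \cite{m} need correcting, the coefficient of the drift and the set on which the center of mass is defined; see Remarks~\ref{rdrift} and~\ref{rcenter}.

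The proof in \cite{m} follows the approach to metastability developed in \cite{bl} and applied to the Kawasaki dynamics in \cite{gl}. It passes through two successive trace processes. It obtains the nucleation rates by counting paths and proving a binomial identity, and the drift by reducing a random walk to a seven-state chain. Estimates on the unknown invariant measure and a comparison with a last-visit process then lead back to the original dynamics.

Our method replaces these steps by three observations. Near a segregated configuration the dynamics is a \emph{reversible} chain on triples of Young diagrams, so the nucleation rates follow from detailed balance. The characteristic function of the displacement solves a pair of linear recursions, which give the variance and the drift together. Finally, the excursions form a Poisson process, so all the errors are controlled by first moments.

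The mechanism of the motion is due to Misturini: the configurations $\zeta$ and $\xi$ of Section~\ref{sconf}, the random walk of Lemma~\ref{greedy}(c), and the solution of its recurrence by powers of $3$ are in \cite{m}. We derive what we need of them from scratch. The coding of an interface by a Young diagram, with its reversible blocking measure, is classical for the exclusion process; see \cite{l,bbo}. So is the relation between Green functions and hitting probabilities of reversible chains \cite[Chapter 2]{lp}. The only result we quote is Skorohod's theorem on the convergence of L\'evy processes, stated in Section~\ref{scenter}.

\section{Notations and results}

\subsection{The ABC process}

Let $\Lambda_N=\{-N,\dots,N\}$ be the ring with $L=2N+1$ sites, and let $N_A\le N_B\le N_C$ be positive integers with sum $L$. A configuration is a word $\omega\in\{A,B,C\}^{\Lambda_N}$ in which the letter $\alpha$ appears $N_\alpha$ times. Types are read cyclically: $A+1=B$, $B+1=C$, $C+1=A$.

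An edge $(x,x+1)$ is \emph{slow} if it carries $AB$, $BC$ or $CA$, and \emph{fast} if it carries $BA$, $CB$ or $AC$. To \emph{flip} an edge is to exchange its letters. The ABC process $\{\eta(t):t\ge0\}$ flips each slow edge at rate $q=e^{-\beta}$ and each fast edge at rate~$1$.

For $k\in\bb Z$, let $\omega_k$ be the configuration which reads $A^{N_A}B^{N_B}C^{N_C}$ starting from the site $k$ modulo $L$. Let $\Omega_0$ be the set of these \emph{segregated} configurations. Each of them has three slow edges, its \emph{interfaces}, and no fast edge.

\subsection{Main result}

The numbers $N_\alpha$ are functions of $\beta$, and all limits are taken as $\beta\uparrow\infty$. Put
\[
M=N_A,\qquad d=|\{\alpha:N_\alpha=M\}|,\qquad \theta=\frac{1}{2d}\,N^2e^{M\beta}.
\]

On a ring, a center of mass makes sense only for concentrated configurations. Let $\Gamma_k$ be the set of configurations with at most $2\sqrt M$ particles of type $A$ outside the arc $\{k,\dots,k+M-1\}$. For $\omega\in\bigcup_k\Gamma_k$, choose any $k\in\Lambda_N$ with $\omega\in\Gamma_k$ and set
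\begin{equation}\label{com}
\mc C(\omega)=\frac kN+\frac1{NM}\sum_{x\in\Lambda_N}x\,\mb 1\{\omega(k+x)=A\}\quad\in\ \bb R/2\bb Z .
\end{equation}
Elsewhere, define $\mc C$ arbitrarily. The theorem holds for all such choices. Note that
\begin{equation}\label{near}
\text{every configuration within $M$ flips of $\omega_k$ belongs to $\Gamma_k$.}
\end{equation}
Indeed, if $m$ particles of type $A$ lie outside the arc, their distances to it add up to at least $m^2/4$, and a flip changes this sum by at most $1$.

\begin{theorem}\label{main}
Let $\eta(0)=\omega_0$. Suppose that $N_A\to\infty$, $N_A/N\to r_A$,
\begin{equation}\label{hb}
3^{-N_B}N_C\to b\in[0,\infty),
\end{equation}
and
\begin{equation}\label{hq}
N^5\,4^{N_A}e^{-\beta}\to0 .
\end{equation}
If $b>0$, suppose also that $N_A<N_B$. Then $\{\mc C(\eta(t\theta)):t\ge0\}$ converges in law, for the topology of uniform convergence on bounded intervals, to
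\[
\{\tfrac12r_A-\tfrac34\,b\,t+W_t:t\ge0\}
\]
on the circle $\bb R/2\bb Z$, where $W$ is a standard Brownian motion.
\end{theorem}

In \cite[Theorem 2.2]{m} it is also assumed that $N^34^{N_C}e^{-\beta}\to0$, which forces $N=O(\beta)$. We do not need this condition.

\begin{remark}\label{rdrift}
The drift is printed as $-\frac32b$ in \cite{m}. The computation there (Lemma~7.4 and the proof of Theorem~8.1) gives $-\frac32\lim 3^{-N_B}N$, and so does ours. But $b>0$ forces $N_C/N\to2$, so that $\lim3^{-N_B}N=b/2$. The printed coefficient is therefore correct if $N$ replaces $N_C$ in \eqref{hb}, and must be halved otherwise.
\end{remark}

\begin{remark}\label{rcenter}
In \cite{m}, formula \eqref{com} is used for the configurations obtained from $\omega_k$ by at most $M$ flips or by two arbitrary transpositions, and $\mc C=0$ elsewhere. These configurations lie in $\Gamma_k$, so our definition extends that formula. Some extension is needed, because the process also visits configurations which require three transpositions: a configuration $\xi$ of Section~\ref{sconf} with one interface flipped.
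\end{remark}

\section{Sketch of the proof}

An \emph{excursion} is the part of the trajectory between a jump out of $\Omega_0$ and the next visit to $\Omega_0$. Excursions start at rate $3q$ and, up to translation, they are independent and identically distributed. Let $\mb P$ and $\mb E$ refer to the process started from $\omega_0$, and define a measure on its first excursion by
\[
\mb n=3q\theta\,\mb P .
\]
We write $\mb n[\,\cdot\,]$ for both measures of events and integrals. Thus $\mb n$ counts the mean number of excursions of a given kind during a time $\theta$ spent in $\Omega_0$.

An excursion begins with an \emph{ascent}, in which the three interfaces fluctuate independently. The ascent ends when the process returns to $\omega_0$ or has made $M$ more slow flips than fast ones (Section~\ref{sup}). In the second case a \emph{descent} follows, in which, up to a negligible error, a slow edge is flipped only if there is no fast one (Section~\ref{sdown}). The descent may create a bound pair of particles, which walks along the ring until it dissolves. The excursion ends at some $\omega_D$. In Section~\ref{sD} we compute the characteristic function of $D$, and in Section~\ref{scenter} we add up the excursions.

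From now on the hypotheses of Theorem~\ref{main} are in force and $\beta$ is large; in particular $M>16$ and $q\le1/8$. The letter $C_0$ denotes a constant independent of $\beta$, which may change from line to line.

\section{The configurations close to $\Omega_0$}\label{sconf}

\subsection{The configurations $\zeta^k_{\alpha,j}$ and $\xi^k_{\alpha,j}$}

Fix $k\in\bb Z$ and a type $\alpha$. Write $(X,Y,Z)=(\alpha,\alpha+1,\alpha+2)$ and $n=N_\alpha$. In $\omega_k$, the domain of type $\alpha$ together with its two neighboring sites reads $ZX^nY$. Replace this word by
\[
X^j\,ZY\,X^{n-j}\quad(0\le j\le n)\qquad\text{or by}\qquad X^j\,YZ\,X^{n-j}\quad(1\le j\le n-1),
\]
and call the resulting configurations $\zeta^k_{\alpha,j}$ and $\xi^k_{\alpha,j}$, respectively. Then
\begin{equation}\label{glue}
\zeta^k_{\alpha,n}=\zeta^{k-1}_{\alpha+1,0},\qquad \xi^k_{\alpha,n-1}=\xi^{k-1}_{\alpha+1,1}.
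\end{equation}
Indeed, starting from the first site of the domain of type $\alpha$ in $\omega_{k-1}$, both sides of the first identity read $X^nZY^{N_Y}Z^{N_Z-1}$, and both sides of the second read $X^{n-1}YZXY^{N_Y-1}Z^{N_Z-1}$.

\subsection{Triples of Young diagrams}

A word obtained from $\cdots XXYY\cdots$ by finitely many flips is coded by a Young diagram: row $m$ has one box for each $X$ to the right of the $m$-th $Y$. The slow edges correspond bijectively to the boxes that can be added, and the fast edges to the boxes that can be removed. The displaced letters are the last $r$ letters $X$ and the first $c$ letters $Y$, where $r$ and $c$ are the lengths of the first row and of the first column.

Let $\lambda=(\lambda_A,\lambda_B,\lambda_C)$ be a triple of diagrams with a total of $|\lambda|\le M$ boxes. Place $\lambda_\alpha$ at the interface of $\omega_0$ between the types $\alpha$ and $\alpha+1$. The number of displaced particles of type $\alpha$ is
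\begin{equation}\label{room}
c(\lambda_{\alpha-1})+r(\lambda_\alpha)\le|\lambda|\le M\le N_\alpha .
\end{equation}
So the three diagrams act on disjoint arcs, and $\lambda$ defines a configuration. If $\lambda\ne\emptyset$, this configuration has a fast edge and is not in $\Omega_0$.

If the left side of \eqref{room} is smaller than $N_\alpha$ for every $\alpha$, the three arcs are separated by particles which have not moved. In this case \emph{the slow flips are exactly the additions of a box, and the fast flips are exactly the removals}. Otherwise $|\lambda|=M=N_\alpha$ for some $\alpha$, the diagram $\lambda_{\alpha-1}$ is a column of $j$ boxes, and $\lambda_\alpha$ is a row of $M-j$ boxes, for some $0\le j\le M$. We call such a triple a \emph{gate}. Its configuration is $\zeta^0_{\alpha,j}$.

Let $\rho(\lambda)$ be the number of removable boxes of $\lambda$. For a gate, $\rho=2$ if $0<j<M$, and $\rho=1$ if $j\in\{0,M\}$. Since $m$ has at most $2^m$ partitions,
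\begin{equation}\label{count}
|\{\lambda:|\lambda|=m\}|\le(m+1)^22^m\le3\cdot4^m .
\end{equation}

\section{The ascent}\label{sup}

Let $\lambda(t)$ be the chain on triples, started from $\emptyset$, which adds each addable box at rate $q$ and removes each removable box at rate $1$. Let $\tau$ be the first time after its first jump at which $|\lambda(t)|\in\{0,M\}$. By the previous section, up to time $\tau$ we may take $\eta(t)$ to be the configuration of $\lambda(t)$.

\begin{lemma}\label{ascent}
For every triple $\lambda$ with $M$ boxes,
\[
(1-MLq)\,\frac{N^2}{2d}\,\rho(\lambda)\ \le\ \mb n[\lambda(\tau)=\lambda]\ \le\ \frac{N^2}{2d}\,\rho(\lambda).
\]
The mean time spent outside $\omega_0$ before $\tau$ is at most $8$.
\end{lemma}

\begin{proof}
Let $g(\lambda)$ be $3q$ times the mean time spent at $\lambda$ before $\tau$. Then $g(\emptyset)=1$, and $g(\lambda)=0$ if $|\lambda|=M$. If $0<|\lambda|<M$, the chain enters $\lambda$ as many times as it leaves it. With $R$ denoting the jump rates, this gives
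\[
g(\lambda)\sum_{\lambda'}R(\lambda,\lambda')=\sum_{\lambda'}g(\lambda')R(\lambda',\lambda).
\]
Since $q^{|\lambda|}R(\lambda,\lambda')=q^{|\lambda'|}R(\lambda',\lambda)$, the function $p(\lambda)=q^{-|\lambda|}g(\lambda)$ is harmonic on $\{0<|\lambda|<M\}$. Hence $p(\lambda)$ is the probability, starting from $\lambda$, of reaching $\emptyset$ before having $M$ boxes. From a nonempty triple with fewer than $M$ boxes, the next jump is an addition with probability at most $Lq$. Therefore $1-MLq\le p(\lambda)\le1$ for $|\lambda|<M$.

For $|\lambda|=M$, summing over the $\rho(\lambda)$ triples $\lambda'$ obtained by removing a box,
\[
\mb n[\lambda(\tau)=\lambda]=\theta\sum_{\lambda'}g(\lambda')\,q=\theta q^M\sum_{\lambda'}p(\lambda').
\]
This is the first claim, as $\theta q^M=N^2/2d$. By \eqref{count}, the mean time in the second claim is at most $(3q)^{-1}\sum_{m\ge1}3(4q)^m\le8$.
\end{proof}

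Since $\rho\le M\le N$, the lemma and \eqref{count} yield
\begin{equation}\label{mass}
\mb n\big[|\lambda(\tau)|=M\big]\le C_0N^34^M,\qquad \mb n[\lambda(\tau)\text{ is a gate}]\le C_0N^3 .
\end{equation}

\section{The descent}\label{sdown}

\subsection{The greedy chain}

The \emph{greedy chain} is the discrete-time chain which flips a uniformly chosen fast edge if there is one, and a uniformly chosen slow edge otherwise. It is stopped when it reaches $\Omega_0$. A \emph{round} consists of a slow flip and all the fast flips which immediately follow it.

Fix a type $\alpha$ and put $n_k=N_{\alpha-k}$ for $k\in\bb Z$. The \emph{block} $I_k$ is the path with vertices $(k,j)$, $1\le j\le n_k-1$, where $(k,j)$ stands for the configuration $\xi^k_{\alpha-k,j}$. By \eqref{glue}, the vertices $(k,1)$ and $(k+1,n_{k+1}-1)$ stand for the same configuration. We identify them and call the result a \emph{junction}. This glues the blocks into a doubly infinite path $\mc I_\alpha$.

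\begin{lemma}\label{greedy}
The greedy chain behaves as follows, and each stage described takes at most $L$ flips.
\begin{enumerate}
\item[(a)] From a triple with $M$ boxes which is not a gate, fast flips lead to $\omega_0$.
\item[(b)] From $\zeta^k_{\alpha,j}$ with $0<j<N_\alpha$, fast flips lead to $\xi^k_{\alpha,j}$ with probability $1/3$ and to $\omega_k$ with probability $2/3$. From $\zeta^k_{\alpha,0}=\zeta^{k+1}_{\alpha-1,N_{\alpha-1}}$, they lead to $\omega_k$ or $\omega_{k+1}$, with probability $1/2$ each.
\item[(c)] A round started at $x\in\mc I_\alpha$ ends at each of the two neighbors of $x$ with probability $1/12$, and at $\omega_k$ with probability $1/9$ for each $k$ such that $x\in I_k$. Otherwise it ends at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) no gate is met, so every fast flip removes a box. In (b) and (c) the order of the numbers $N_\alpha$ plays no role, so by cyclic symmetry we may assume that the domain concerned has type $A$. Let $n$ be its length.

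(b) Suppose that the word $CA^nB$ of $\omega_k$ is replaced by $A^uCA^vBA^w$ with $v\ge1$. The only fast flips move this $C$ to the left or this $B$ to the right, so $u+w$ of them lead to $\omega_k$. For $0<j<n$, the configuration $\zeta^k_{A,j}$ has three fast edges, $AC$, $CB$ and $BA$. The middle one gives $\xi^k_{A,j}$, and the other two give words of the form just described. The configuration $\zeta^k_{A,0}=\zeta^{k+1}_{C,N_C}$ has two fast edges. Flipping $BA$ gives a word of that form, and flipping $CB$ gives the analogous word for the domain of type $C$ in $\omega_{k+1}$.

(c) Let $x=(k,j)$. We may assume that $2\le j\le n-1$, since every junction is the last vertex of a block. The configuration $\xi^k_{A,j}$ has six slow edges and no fast edge. If $j\le n-2$, three of the slow edges lie in the word $AABCAA$. If $j=n-1$, four of them lie in $AABCABB$. Each of the others is an interface $XXYY$; flipping it creates a single fast edge, and the flip is undone at the next step. The remaining flips are listed below.
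\[
\begin{array}{c|c|l}
\text{start}&\text{after the slow flip}&\text{continuation}\\ \hline
AABCAA&ABACAA&\text{back to the start, or }ABCAAA\\
&AACBAA&\text{this is }\zeta^k_{A,j}\\
&AABACA&\text{back to the start, or }AAABCA\\ \hline
AABCABB&ABACABB&\text{back to the start, or }ABCAABB\\
&AACBABB&\text{this is }\zeta^k_{A,n-1}\\
&AABACBB&\text{this is }\zeta^{k-1}_{B,1}\\
&AABCBAB&\text{back to the start, or }AABBCAB
\end{array}
\]
In the lines with two continuations there are exactly two fast edges, and the word in the last column is a neighbor of $x$. So each neighbor has probability $\frac16\cdot\frac12$. By (b), each line with a configuration $\zeta$ leads to the corresponding segregated configuration with probability $\frac16\cdot\frac23$, and otherwise back to $x$.
\end{proof}

Run the greedy chain from the end of the ascent. Let $J$ be its number of flips and $K$ its number of rounds. Let $\omega_D$ be its final state, where the integer $D$ is read from Lemma~\ref{greedy} without reduction modulo $L$. If $\lambda(\tau)=\emptyset$, then $J=K=D=0$. By the lemma, $K=D=0$ unless $\lambda(\tau)$ is a gate. Moreover $J\le L(K+1)$, and each round is the last with probability at least $1/9$. Hence
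\begin{equation}\label{tails}
\mb P[K>m\mid\lambda(\tau)]\le(8/9)^m\quad(m=0,1,\dots),\qquad \mb E[J\mid\lambda(\tau)]\le10L .
\end{equation}

The configurations of the ascent and those of case (a) are within $M$ flips of $\omega_0$. By the proof of the lemma, every other configuration visited differs in at most six sites from some $\omega_k$ with $|k|\le K+1$. In view of \eqref{near},
\begin{equation}\label{range}
|D|\le K+1,\quad\text{and the ascent and the greedy chain stay in}\ \bigcup_{|k|\le K+1}\Gamma_k .
\end{equation}

\subsection{Comparison with the ABC process}

At a configuration without fast edges, the jump chain of $\eta$ has the same transition law as the greedy chain. At any other configuration it flips a slow edge with probability at most $Lq$, and otherwise it flips a uniformly chosen fast edge. We can therefore couple the two chains after time $\tau$ so that, at each step, they separate with conditional probability at most $Lq$. We extend $\mb P$ and $\mb n$ to this coupling. The excursion is \emph{good} if the two chains agree until they reach $\Omega_0$, and \emph{bad} otherwise. Let $\sigma$ be its duration.

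\begin{lemma}\label{errors}
For every $\varepsilon>0$,
\[
\mb n[\text{bad}\,]\to0,\qquad \theta^{-1}\,\mb n[\sigma;\text{good}\,]\to0,\qquad \mb n[K>\varepsilon N]\to0 .
\]
\end{lemma}

\begin{proof}
Given an ascent which ends with $M$ boxes, the chains separate with probability at most $Lq\cdot10L$, by \eqref{tails}. So $\mb n[\text{bad}]\le C_0N^54^Mq$ by \eqref{mass}, and this vanishes by \eqref{hq}.

Every holding time has mean at most $1/q$. By Lemma~\ref{ascent}, \eqref{mass} and \eqref{tails},
\[
\theta^{-1}\,\mb n[\sigma;\text{good}]\le24q+\theta^{-1}C_0N^34^M\,\frac{10L}{q}\le24q+C_0N^24^Mq^{M-1}\to0 .
\]
Finally, $\mb n[K>\varepsilon N]\le C_0N^3(8/9)^{\lfloor\varepsilon N\rfloor}$, again by \eqref{mass} and \eqref{tails}.
\end{proof}

\section{Understanding the displacement $D$}\label{sD}

Put $\delta=2/L$, so that $\delta N\to1$ and $k\mapsto\delta k$ maps the ring into the circle $\bb R/2\bb Z$.

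\begin{proposition}\label{exponent}
For every $s\in\bb R$, \ $\mb n\big[e^{\ii s\delta D}-1\big]\to-\tfrac12s^2-\tfrac34\,\ii bs$.
\end{proposition}

\begin{proof}
Let $f(k)=e^{\ii s\delta k}$. For a type $\alpha$ with $N_\alpha=M$ and for $x\in\mc I_\alpha$, let $h(x)$ be the mean of $f(D)$ for the greedy chain started at $x$. Only the gates contribute to $\mb n[f(D)-1]$, and there are at most $3(M+1)$ of them. By Lemma~\ref{ascent} and Lemma~\ref{greedy}(b),
\begin{equation}\label{psi}
\mb n[f(D)-1]=\frac{N^2}{2d}\sum_{\alpha:N_\alpha=M}\Psi_\alpha+O(N^5q),
\end{equation}
where
\[
\Psi_\alpha=\frac{f(1)+f(-1)-2}{2}+\frac23\sum_{j=1}^{M-1}[h(0,j)-1].
\]

Fix $\alpha$. By Lemma~\ref{greedy}(c), for every $x\in\mc I_\alpha$,
\begin{equation}\label{harm}
3\sum_{x'\sim x}[h(x')-h(x)]+4\sum_{k:\,x\in I_k}[f(k)-h(x)]=0 .
\end{equation}
Inside the block $I_k$ this is a linear recurrence for $h-f(k)$, with characteristic roots $3$ and $1/3$. So there are numbers $U_k$, $V_k$ such that
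\[
h(k,j)=f(k)+U_k\,3^{1-j}+V_k\,3^{j+1-n_k},\qquad1\le j\le n_k-1 .
\]
Put $y_k=3^{2-n_k}\le3^{2-M}$. The values of $h-f(k)$ at the two ends of $I_k$ are $U_k+y_kV_k$ and $V_k+y_kU_k$. Since $|h|\le1$, the sequences $U_k$ and $V_k$ are bounded.

At the junction of $I_k$ and $I_{k+1}$, the two expressions for $h$ must agree and \eqref{harm} must hold. These conditions read
\begin{gather*}
f(k)+U_k+y_kV_k=f(k+1)+V_{k+1}+y_{k+1}U_{k+1},\\
3U_k-y_kV_k+3V_{k+1}-y_{k+1}U_{k+1}=0 .
\end{gather*}
Solving for $U_k$ and $V_{k+1}$, and shifting the index in the second solution, we get
\begin{equation}\label{rec}
\begin{aligned}
U_k&=\tfrac12[f(k+1)-f(k)]-\tfrac13y_kV_k+\tfrac23y_{k+1}U_{k+1},\\
V_k&=\tfrac12[f(k-1)-f(k)]-\tfrac13y_kU_k+\tfrac23y_{k-1}V_{k-1}.
\end{aligned}
\end{equation}
Thus $H=\sup_k\max\{|U_k|,|V_k|\}$ satisfies $H\le\frac12|s|\delta+3^{2-M}H$, and so $H=O(1/N)$. As $M\to\infty$, a second use of \eqref{rec} gives
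\[
U_1=\frac{\ii s}{2N}+o(N^{-1}),\qquad V_{-1}=-\frac{\ii s}{2N}+o(N^{-1}).
\]
The two domains other than that of type $\alpha$ have at least $N_B$ sites each, and $N\le\frac32N_C$. Hence $y_{\pm1}\le9\cdot3^{-N_B}=O(1/N)$, by \eqref{hb}. Adding the two equations \eqref{rec} for $k=0$, we obtain
\[
\Big(1+\frac{y_0}3\Big)(U_0+V_0)=-\frac{s^2}{2N^2}+\frac{\ii s}{3N}(y_1-y_{-1})+o(N^{-2}),
\]
and the right side is $O(N^{-2})$. On the other hand, summing two geometric series,
\[
\Psi_\alpha=\cos(s\delta)-1+\Big(1-\frac{y_0}3\Big)(U_0+V_0).
\]
Since $y_0\to0$, it follows that
\[
N^2\Psi_\alpha=-s^2+3\,\ii s\,N\big(3^{-N_{\alpha-1}}-3^{-N_{\alpha+1}}\big)+o(1).
\]

If $b=0$, the middle term vanishes in the limit. If $b>0$, then $d=1$ and $\alpha=A$. In this case $N_A<N_B=O(\log N)$, so that $N_C/N\to2$, $N3^{-N_C}\to0$ and $N3^{-N_B}\to b/2$. In both cases $N^2\Psi_\alpha\to-s^2-\frac32\ii bs$, and \eqref{psi} completes the proof.
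\end{proof}

\section{Convergence of the center of mass}\label{scenter}

Let ${\rm dist}$ denote the distance on $\bb R/2\bb Z$.

\begin{lemma}\label{center}
Uniformly in $k\in\bb Z$ and $\omega\in\Gamma_k$, \ ${\rm dist}\big(\mc C(\omega),\tfrac12r_A+\delta k\big)\to0$.
\end{lemma}

\begin{proof}
Let $k'\in\Lambda_N$ be the index used in \eqref{com} to define $\mc C(\omega)$. Moving one particle changes that expression by at most $2/M$. So $\mc C(\omega)$ is within $4/\sqrt M$ of $k'/N+(M-1)/2N$. The arcs of length $M\le L/3$ starting at $k$ and $k'$ share at least $M-4\sqrt M>0$ sites, so $k$ and $k'$ are at distance at most $4\sqrt M$ on the ring. It remains to note that $\delta\sqrt M\to0$ and $|k'/N-\delta k'|\le1/L$.
\end{proof}

We use the following theorem of Skorohod \cite[Theorem 15.17]{k}: \emph{if $S^n$ and $S$ are real L\'evy processes and $S^n(1)\to S(1)$ in law, then there are processes $\tilde S^n$, distributed as $S^n$, such that $\sup_{u\le T}|\tilde S^n(u)-S(u)|\to0$ in probability for every $T$.}

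\begin{proof}[Proof of Theorem \ref{main}]
Build $\eta$ from independent copies of the coupled excursion. Translate each copy so that it starts where the previous one ended, and precede it by an independent exponential holding time of rate $3q$. Let
\[
u(t)=\frac1\theta\int_0^{t\theta}\mb 1\{\eta(v)\in\Omega_0\}\,dv .
\]
On the clock $u$, the excursions occur at the points of a Poisson process of rate $3q\theta$. In particular, the sum of a nonnegative function $F$ over the excursions with clock time in $[0,T]$ has mean $T\,\mb n[F]$.

Let $S(u)$ be the sum of $\delta D$ over the excursions with clock time in $[0,u]$. This is a compound Poisson process, and
\[
\mb E\,e^{\ii sS(1)}=\exp\mb n\big[e^{\ii s\delta D}-1\big].
\]
By Proposition~\ref{exponent} and Skorohod's theorem, $S$ converges in law to the process $\{W_u-\frac34bu:u\ge0\}$, uniformly on bounded intervals.

Fix $T,\varepsilon>0$. By Lemma~\ref{errors} and Markov's inequality, with probability tending to $1$ the excursions with clock time in $[0,T]$ are all good, all have $K\le\varepsilon N$, and have total duration at most $\varepsilon\theta$. On this event, for every $t\le T$ we have $t-\varepsilon\le u(t)\le t$. Moreover, by \eqref{range}, $\eta(t\theta)\in\Gamma_k$ for some $k\in\bb Z$ with
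\[
|\delta k-S(u(t))|\le2\delta(\varepsilon N+1).
\]
By Lemma~\ref{center}, on the same event and for $\beta$ large,
\[
\sup_{t\le T}\,{\rm dist}\big(\mc C(\eta(t\theta)),\tfrac12r_A+S(t)\big)\ \le\ 3\varepsilon+\sup_{\substack{u,t\le T\\|u-t|\le\varepsilon}}|S(u)-S(t)| .
\]
The limit of $S$ is continuous, so the right side tends to $0$ in probability as $\beta\uparrow\infty$ and then $\varepsilon\downarrow0$. The theorem follows.
\end{proof}

\end{document}
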